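\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\bRt}{\mathbb{R}^{n+1}_+}
\newcommand{\bRn}{\mathbb{R}^n}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[Tent spaces and geometric means]
{Weighted tent spaces with Whitney averages: factorization through geometric means}
\author{Claude}
\date{Autonomous unpublished manuscript}
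\subjclass[2010]{42B35, 46E30.}
\keywords{Tent spaces, Whitney averages, strong factorization, geometric means, mixed norms.}

\begin{document}

\begin{abstract}
We give a short proof of Huang's multiplication and strong factorization theorem for weighted tent spaces with Whitney averages, for all exponents in $(0,\infty]$ and any number of factors. The non-negative functions in a tent space are exactly the geometric means of functions in a mixed-norm Lebesgue space. The mean does not depend on the exponents and preserves products, so the theorem reduces to H\"older's inequality and its case of equality. The only result quoted from harmonic analysis is the scalar Hardy-Littlewood maximal theorem.
\end{abstract}

\maketitle

\section*{0. Basic notations and outline}

We write $x,x'$ for points of $\bRn$, and $w=(y,t)$, $w'=(y',t')$, $\zeta=(z,s)$ for points of $\bRt=\bRn\times(0,\infty)$. Balls $B\subset\bRn$ are open, $\lambda B$ is the concentric dilate of $B$, and $\omega_n$ is the volume of the unit ball. Put
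$$B_w:=B(y,t),\qquad d\nu(w):=\frac{dydt}{t^{n+1}}.$$
Cones, tents and Whitney boxes are the sets
$$\Gamma(x):=\{w\mid x\in B_w\},\qquad \wh B:=\{w\mid B_w\subset B\},$$
$$W(w):=B(y,\alpha_1t)\times(\alpha_2^{-1}t,\alpha_2t).$$
The parameters $\alpha_1>0$ and $\alpha_2>1$ are fixed once and for all. The condition $\alpha_1\alpha_2<1$ of \cite{H} will not be needed.

Functions are taken Borel measurable and are identified when they agree almost everywhere. The sign $\fint$ denotes an average for Lebesgue measure. Constants implicit in $\lesssim$ and $\simeq$ depend only on $n$, $\alpha_1$, $\alpha_2$ and the exponents.

Besides Fubini's theorem and the inequalities of H\"older, Jensen and Minkowski, we use two textbook facts. First, the centred Hardy-Littlewood maximal operator $\cM$ is bounded on $L^p(\bRn)$ for $1<p\leq\infty$. Second, H\"older's inequality has its usual converse in $L^p$ and in $L^p(L^q):=L^p(\bRn;L^q(\nu))$, see \cite{BP}: for $\Phi\geq0$ and $1\leq p,q\leq\infty$,
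\begin{equation}\label{eqn:converse}
\|\Phi\|_{L^p(L^q)}=\sup\bigg\{\iint\Phi\Psi\,d\nu dx\;\bigg|\;\Psi\geq0,\ \|\Psi\|_{L^{p'}(L^{q'})}\leq1\bigg\}.
\end{equation}

The article has four sections. Results of \cite{H} are numbered as in its arXiv version.

\begin{itemize}
\item Section \ref{sec:defn} recalls the tent spaces $T^{p,r}_{q,\beta}$ and introduces the mixed-norm classes $L^{p,r}_q$.

\item Section \ref{sec:means} defines the geometric mean $\cG$ and proves two elementary facts about averaging.

\item Section \ref{sec:fac} states the key result, that $\cG$ maps $L^{p,r}_q$ onto the non-negative part of $T^{p,r}_q$ (Theorem \ref{thm:mean}). From it we deduce Theorem \ref{thm:fac}, which contains both the endpoint factorizations \cite[Theorem 3.2]{H} and the general theorem \cite[Theorem 3.4]{H}. A comparison with earlier work follows.

\item Section \ref{sec:proof} proves Theorem \ref{thm:mean}.
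\end{itemize}

\section{Definitions of the tent spaces and of the mixed norms}\label{sec:defn}

For $0<r\leq\infty$, the \textit{Whitney average} of a function $f$ on $\bRt$ is
$$\cW_r(f)(w):=|W(w)|^{-1/r}\|f\|_{L^r(W(w))}.$$
The following scale is that of \cite[Definition 1.1]{H}. It extends the tent spaces of Coifman-Meyer-Stein \cite{CMS}.

\begin{defn}\label{defn:tent}
$I)$ The quantity $\|g\|_{T^p_q}$ is given by one of four formulas.

$A)$ If $0<p,q<\infty$, it is $\|\cA_q(g)\|_{L^p}$, where $\cA_q(g)(x):=\|g\|_{L^q(\Gamma(x),\nu)}$.

$B)$ If $0<q<p=\infty$, it is $\sup_B\big(|B|^{-1}\iint_{\wh B}|g|^q\,\frac{dydt}{t}\big)^{1/q}$.

$C)$ If $0<p<q=\infty$, it is $\|\cN(g)\|_{L^p}$, where $\cN(g)(x):=\sup_{\Gamma(x)}|g|$.

$D)$ If $p=q=\infty$, it is $\|g\|_{L^\infty}$.

$II)$ For $0<p,q,r\leq\infty$ and $\beta\in\bR$, the space $T^{p,r}_{q,\beta}$ consists of those $f$ for which
$$\|f\|_{T^{p,r}_{q,\beta}}:=\big\|\cW_r\big(s^{-\beta}f(z,s)\big)\big\|_{T^p_q}<\infty.$$
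The index $\beta$ is dropped when it is $0$.
\end{defn}

\begin{rem}\label{rem:loc}
Local integrability is automatic, even if $f$ is allowed infinite values. Indeed, $\|f\|_{T^{p,r}_q}<\infty$ forces $\cW_r(f)\in L^q_{\loc}$. So $\cW_r(f)$ is finite on a dense set of points. Their boxes form an open cover of $\bRt$, whence $f\in L^r_{\loc}$.
\end{rem}

Three variables occur in these quasi-norms: a vertex $x$, a point $w$ of its cone, and a point $\zeta$ of the box around $w$. The function $f$ depends on $\zeta$ only. We now allow functions to depend on all three.

\begin{defn}\label{defn:mixed}
Let $\Omega:=\{(x,w,\zeta)\mid x\in B_w,\ \zeta\in W(w)\}$. For $F:\Omega\to[0,\infty)$, extended by $0$ outside $\Omega$, and for $0<p,q,r\leq\infty$, set
\begin{gather*}
\Phi_F(x,w):=\cW_r\big(F(x,w,\cdot)\big)(w),\qquad A_F(x):=\|\Phi_F(x,\cdot)\|_{L^q(\nu)},\\
\|F\|_{L^{p,r}_q}:=\|A_F\|_{L^p(\bRn)}.
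\end{gather*}
We write $F\in L^{p,r}_q$ when the last quantity is finite.
\end{defn}

This is an iterated Lebesgue quasi-norm for all exponents, including $p=\infty$. Directly from the definitions, for $0<\eps<\infty$,
\begin{equation}\label{eqn:power}
\big\||f|^\eps\big\|_{T^{p/\eps,r/\eps}_{q/\eps}}=\|f\|^\eps_{T^{p,r}_q},\qquad
\|F^\eps\|_{L^{p/\eps,r/\eps}_{q/\eps}}=\|F\|^\eps_{L^{p,r}_q}.
\end{equation}

\section{Means and Whitney geometry}\label{sec:means}

To return from $\Omega$ to $\bRt$ we average out $x$ and $w$. The slice of $\Omega$ over $\zeta=(z,s)$ is
$$\Omega_\zeta:=\{(x,y,t)\mid |x-y|<t,\ |y-z|<\alpha_1t,\ \alpha_2^{-1}s<t<\alpha_2s\},$$
and its volume is a constant multiple of $s^{2n+1}$.

\begin{defn}
The \textit{arithmetic mean} and the \textit{geometric mean} of $F$ are
$$\cE(F)(\zeta):=\fint_{\Omega_\zeta}F(x,w,\zeta)\,dxdw,\qquad \cG(F):=\exp\cE(\log F).$$
Here $\log0=-\infty$ and $e^{-\infty}=0$. We say that $\cG(F)$ \textit{exists} if $\cE(\log^+F)<\infty$ almost everywhere.
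\end{defn}

By Fubini's theorem, changing $F$ on a null set changes $\cG(F)$ only on a null set. If $\cG(F_1),\dots,\cG(F_m)$ exist, then
\begin{equation}\label{eqn:product}
\cG(F_1\cdots F_m)=\cG(F_1)\cdots\cG(F_m).
\end{equation}

\begin{obs}[Neighbouring boxes]
Write $w\sim w'$ if $W(w)$ meets $W(w')$. This symmetric relation implies $\alpha_2^{-2}<t'/t<\alpha_2^2$ and $|y-y'|<\alpha_1(t+t')$. Hence
\begin{equation}\label{eqn:geo1}
\nu\{w'\mid w'\sim w\}\lesssim1.
\end{equation}
Moreover, a point of $B_w$ and a point of $B_{w'}$ are then less than $(1+\alpha_1)(t+t')$ apart. So, with $K:=(1+\alpha_1)(1+\alpha_2^2)$,
\begin{equation}\label{eqn:geo2}
w'\sim w\ \text{ and }\ x\in B_w\quad\Longrightarrow\quad B_{w'}\subset B\big(x,K\min(t,t')\big).
\end{equation}
\end{obs}

The next lemma is Stein's inequality for conditional expectations \cite[Chapter IV]{St}, transposed to averages over balls. We include the classical argument.

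\begin{lem}\label{lem:stein}
For $\Phi\geq0$ on $\bRn\times\bRt$, let $S\Phi(x,w):=\fint_{B(x,Kt)}\Phi(x',w)\,dx'$. Then
$$\|S\Phi\|_{L^p(L^q)}\lesssim\|\Phi\|_{L^p(L^q)},\qquad 1<p<\infty,\ 1\leq q\leq\infty.$$
\end{lem}

\begin{proof}
The kernel of $S$ is symmetric in $(x,x')$, so $\iint(S\Phi)\Psi\,d\nu dx=\iint\Phi(S\Psi)\,d\nu dx$.

Let $q\leq p$, and let $\phi\geq0$ have norm $1$ in $L^{(p/q)'}(\bRn)$. Jensen's inequality, the symmetry and the maximal theorem give
$$\iint(S\Phi)^q\phi\,d\nu dx\leq\iint S(\Phi^q)\,\phi\,d\nu dx
\leq\iint\Phi^q\,\cM\phi\,d\nu dx\lesssim\|\Phi\|^q_{L^p(L^q)}.$$
Taking the supremum over $\phi$ proves this case. If $q>p$, then $q'<p'$, so $S$ is bounded on $L^{p'}(L^{q'})$. The symmetry and \eqref{eqn:converse} finish the proof.
\end{proof}

\section{Multiplication and factorization}\label{sec:fac}

We keep the arrows of \cite[Definition 3.1]{H}.

\begin{defn}
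Let $X_0,\dots,X_m$ be classes of functions on one measure space, each with a quasi-norm.

M) $X_0\leftarrow X_1\cdots X_m$ stands for the estimate $\|f_1\cdots f_m\|_{X_0}\lesssim\prod_{i=1}^m\|f_i\|_{X_i}$, for all $f_i\in X_i$.

F) $X_0\rightarrow X_1\cdots X_m$ says that each $f\in X_0$ can be written as $|f|=|f_1|\cdots|f_m|$, with $f_i\in X_i$ and $\prod_{i=1}^m\|f_i\|_{X_i}\lesssim\|f\|_{X_0}$.

The sign $\leftrightarrow$ asserts both properties.
\end{defn}

Everything rests on the following description of the tent spaces, which is proved in Section \ref{sec:proof}.

\begin{thm}\label{thm:mean}
Let $0<p,q,r\leq\infty$.

$G_1)$ If $F\in L^{p,r}_q$, then $\cG(F)$ exists and $\|\cG(F)\|_{T^{p,r}_q}\lesssim\|F\|_{L^{p,r}_q}$.

$G_2)$ If $f\in T^{p,r}_q$, then $|f|=\cG(F)$ for some $F$ with $\|F\|_{L^{p,r}_q}\lesssim\|f\|_{T^{p,r}_q}$.
\end{thm}

For the rest of this section, let $m\geq2$, and let $p_i,q_i,r_i\in(0,\infty]$ and $\beta_i\in\bR$, $0\leq i\leq m$, satisfy
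$$(H)\qquad\frac1{p_0}=\sum_{i=1}^m\frac1{p_i},\quad\frac1{q_0}=\sum_{i=1}^m\frac1{q_i},\quad
\frac1{r_0}=\sum_{i=1}^m\frac1{r_i},\quad\beta_0=\sum_{i=1}^m\beta_i.$$
For iterated Lebesgue norms, multiplication and factorization are standard.

\begin{lem}\label{lem:mixed}
Under $(H)$, we have $L^{p_0,r_0}_{q_0}\leftrightarrow L^{p_1,r_1}_{q_1}\cdots L^{p_m,r_m}_{q_m}$, with constants $1$.
\end{lem}

\begin{proof}
Multiplication is H\"older's inequality in $\zeta$, then in $w$, then in $x$.

Given $F\in L^{p_0,r_0}_{q_0}$, put $\Phi=\Phi_F$ and $A=A_F$. On the part of $\Omega$ where both are positive and finite, define
\begin{equation}\label{eqn:factors}
F_i:=A^{p_0/p_i}\Big(\frac{\Phi}{A}\Big)^{q_0/q_i}\Big(\frac{F}{\Phi}\Big)^{r_0/r_i}.
\end{equation}
An exponent $\infty/\infty$ is read as $1/m$, and $0^0=1$. On the rest of $\Omega$, where $F$ vanishes almost everywhere, put $F_i=0$. Each of the three families of exponents sums to $1$, so $F=F_1\cdots F_m$.

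The quotient $F/\Phi$ has $L^{r_0}$-average $1$ in $\zeta$, and $\Phi/A$ has $L^{q_0}(\nu)$-norm $1$ in $w$. Taking the norms with exponents $r_i$, $q_i$, $p_i$ in turn therefore gives
$\|F_i\|_{L^{p_i,r_i}_{q_i}}\leq\|A\|_{L^{p_0}}^{p_0/p_i}$. The product of these bounds is $\|F\|_{L^{p_0,r_0}_{q_0}}$.
\end{proof}

Applying $\cG$ to this lemma yields Huang's theorem.

\begin{thm}\label{thm:fac}
Under $(H)$, we have
$$T^{p_0,r_0}_{q_0,\beta_0}\leftrightarrow T^{p_1,r_1}_{q_1,\beta_1}\cdots T^{p_m,r_m}_{q_m,\beta_m}.$$
\end{thm}

\begin{proof}
Since $s^{-\beta_0}=s^{-\beta_1}\cdots s^{-\beta_m}$, we may take all $\beta_i=0$. Abbreviate $T_i=T^{p_i,r_i}_{q_i}$ and $L_i=L^{p_i,r_i}_{q_i}$. Products run over $1\leq i\leq m$.

Given $f_i\in T_i$, write $|f_i|=\cG(F_i)$ as in $G_2)$. By \eqref{eqn:product}, $G_1)$ and Lemma \ref{lem:mixed},
$$\Big\|\prod f_i\Big\|_{T_0}=\Big\|\cG\Big(\prod F_i\Big)\Big\|_{T_0}
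\lesssim\prod\|F_i\|_{L_i}\lesssim\prod\|f_i\|_{T_i}.$$

Given $f\in T_0$, write $|f|=\cG(F)$ as in $G_2)$, and $F=\prod F_i$ as in Lemma \ref{lem:mixed}. By $G_1)$ and \eqref{eqn:product}, the functions $f_i:=\cG(F_i)$ satisfy $|f|=\prod f_i$ and
\[\prod\|f_i\|_{T_i}\lesssim\prod\|F_i\|_{L_i}\leq\|F\|_{L_0}\lesssim\|f\|_{T_0}.\qedhere\]
\end{proof}

The case $m=2$ is \cite[Theorem 3.4]{H}. The three assertions of \cite[Theorem 3.2]{H} and their converses are also instances, since their exponents satisfy $(H)$: for $0<p,q,r\leq\infty$,
\begin{align*}
F_1)\quad&T^{p,r}_q\leftrightarrow T^{p,\infty}_q\cdot T^{\infty,r}_\infty,\\
F_2)\quad&T^{p,r}_q\leftrightarrow T^{p,\infty}_\infty\cdot T^{\infty,r}_q,\\
F_3)\quad&T^{p,r}_q\leftrightarrow T^{p,\infty}_\infty\cdot T^{\infty,\infty}_q\cdot T^{\infty,r}_\infty.
\end{align*}

Theorem \ref{thm:mean}, and its use to transport products, appear to be new. Its ingredients have earlier sources, which we now identify.

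\underline{Relation with Huang and Cohn-Verbitsky}.
The factorization $T^p_q=T^p_\infty\cdot T^\infty_q$ is due to Cohn and Verbitsky \cite{CV}. The proof in \cite{H} builds on theirs, in four steps.
\begin{enumerate}
\item $F_1)$ is obtained from two auxiliary families of Whitney boxes and a change of Whitney parameters. The latter depends on the change of aperture theorem, which is quoted.
\item $F_2)$ is obtained from the maximal theorem and a lemma on the balayage of measures from \cite{AB,CV}.
\item An endpoint multiplication is quoted from \cite[Lemma 2.1]{CV}. It depends on Carleson's embedding inequality.
\item The general case follows by splitting into six extremal factors and regrouping them.
\end{enumerate}
Step (2) is short on its own. The saving here is that one statement replaces all four steps and the tent space theory behind them. In particular, the enlargement of cones caused by the boxes appears only as the constant $K$ in Lemma \ref{lem:stein}.

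The factors remain close to theirs. For $p,q<\infty$, our construction gives $F_3)$ on $\{f\neq0\}$ in the form
$$|f|=U\cdot\frac VU\cdot\frac{|f|}V,\qquad U=\cG\big(\cA_q(\cW_r(f))(x)\big),\quad V=\cG\big(\cW_r(f)(w)\big).$$
In \cite{CV,H} the role of $U$ is played by a power mean of the same boundary function. The model for exponentiating an average of logarithms is the classical outer function. We do not revisit the applications to interpolation and duality in \cite{H}, which use only the statement of Theorem \ref{thm:fac}.

\underline{Relation with Harboure-Torrea-Viviani}.
For $1<p,q<\infty$, tent spaces are complemented in vector-valued Lebesgue spaces by an averaging projection. This idea is from \cite{HTV}; see also \cite{HNP}. The linear estimate \eqref{eqn:linear} below is a version of it with one more variable. A linear average does not preserve products, and it is not available for exponents below $1$. The geometric mean removes both obstacles.

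\underline{Relation with Frazier-Jawerth and Haardt}.
Another route is to discretize. Haardt \cite{Ha} gives dyadic descriptions of $T^{p,r}_{q,\beta}$ in terms of the sequence spaces of Frazier and Jawerth, whose Calder\'on products are computed in \cite[Section 8]{FJ}. That theory uses level set decompositions and the vector-valued maximal inequality, and it replaces each cube by a large subset of it. Theorem \ref{thm:mean} can be seen as an exactly multiplicative substitute for this last device.

\underline{Relation with Coifman-Meyer-Stein and Jones}.
The bound \eqref{eqn:trunc} for truncated cones comes from the duality proof in \cite{CMS}, where it leads to a stopping time. We use an exponential damping factor instead. This trick is borrowed from Jones's explicit solution of the $\bar\partial$-equation with Carleson data \cite{J}.

\section{Proof of Theorem \ref{thm:mean} on geometric means}\label{sec:proof}

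\begin{proof}[Proof of $G_1)$]
Take $0<\eps<\min(p,q,r)$. Then $\eps\log^+F\leq F^\eps$, and Jensen's inequality gives $\cG(F)^\eps\leq\cE(F^\eps)$ wherever the right side is finite. By \eqref{eqn:power} and Remark \ref{rem:loc}, both claims in $G_1)$ thus follow from the linear estimate
\begin{equation}\label{eqn:linear}
\|\cE(F)\|_{T^{p,r}_q}\lesssim\|F\|_{L^{p,r}_q},\qquad 1<p,q,r\leq\infty.
\end{equation}

To prove it, put $\Phi=\Phi_F$ and $g=\cW_r(\cE(F))$. If $\zeta\in W(w)$, then every $(x',w')\in\Omega_\zeta$ satisfies $w'\sim w$ and $|\Omega_\zeta|\simeq|B_{w'}|(t')^{n+1}$. Hence
$$\cE(F)(\zeta)\lesssim\int_{w'\sim w}\fint_{B_{w'}}F(x',w',\zeta)\,dx'd\nu(w'),\qquad\zeta\in W(w).$$
The function $F(x',w',\cdot)$ vanishes outside $W(w')$, and $|W(w')|\simeq|W(w)|$. So Minkowski's inequality in $L^r(W(w))$ gives, for every $w$,
\begin{equation}\label{eqn:local}
g(w)\lesssim\int_{w'\sim w}\fint_{B_{w'}}\Phi(x',w')\,dx'd\nu(w').
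\end{equation}
Together with \eqref{eqn:geo1}, this already proves \eqref{eqn:linear} when $p=q=\infty$.

Let $p<\infty$. By \eqref{eqn:geo2} and \eqref{eqn:local},
$$g(w)\lesssim\int_{w'\sim w}S\Phi(x,w')\,d\nu(w'),\qquad w\in\Gamma(x).$$
If $q=\infty$, then \eqref{eqn:geo1} gives $\cN(g)(x)\lesssim\|S\Phi(x,\cdot)\|_{L^\infty(\nu)}$. If $q<\infty$, we apply H\"older's inequality and then Fubini's theorem, each with \eqref{eqn:geo1}:
$$\cA_q(g)(x)^q\lesssim\int_{\bRt}\int_{w'\sim w}S\Phi(x,w')^q\,d\nu(w')d\nu(w)
\lesssim\|S\Phi(x,\cdot)\|^q_{L^q(\nu)}.$$
In both cases Lemma \ref{lem:stein} yields \eqref{eqn:linear}.

The remaining case $q<p=\infty$ follows by localizing the case $p=q$. Fix a ball $B$, and let $F^*=\chi_{(K+1)B}(x)F$. If $w\in\wh B$ and $w'\sim w$, then $B_{w'}\subset(K+1)B$ by \eqref{eqn:geo2}. Thus $\cE(F)=\cE(F^*)$ on $W(w)$ for all $w\in\wh B$. Since $\|u\|_{T^q_q}^q=\omega_n\iint|u|^q\frac{dydt}t$ for every $u$ by Fubini's theorem,
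\[\iint_{\wh B}g^q\,\frac{dydt}t\lesssim\|\cE(F^*)\|^q_{T^{q,r}_q}
\lesssim\int_{(K+1)B}A_F^q\,dx\lesssim|B|\,\|F\|^q_{L^{\infty,r}_q}.\qedhere\]
\end{proof}

\begin{proof}[Proof of $G_2)$]
Now put $g=\cW_r(f)$. Unless $q<p=\infty$, take $F(x,w,\zeta)=|f(\zeta)|$ on $\Omega$. Then $\cG(F)=|f|$ and $\Phi_F(x,w)=\chi_{\Gamma(x)}(w)g(w)$, so $\|F\|_{L^{p,r}_q}\leq\|f\|_{T^{p,r}_q}$.

Let $q<p=\infty$. By homogeneity we may assume $\|f\|_{T^{\infty,r}_q}=1$. Set
$$h(x,t):=\int_0^t\int_{B(x,t')}g(y',t')^q\,\frac{dy'dt'}{(t')^{n+1}}.$$
If $t'<t$ and $B_{w'}$ meets $B_w$, then $B_{w'}\subset3B_w$. So Fubini's theorem gives, for every $w=(y,t)$,
\begin{equation}\label{eqn:trunc}
\fint_{B_w}h(x,t)\,dx\leq\frac{\omega_n}{|B_w|}\iint_{\wh{3B_w}}g^q\,\frac{dy'dt'}{t'}\leq3^n\omega_n=:c.
\end{equation}
Regarding $h$ as a function on $\Omega$ and integrating first in $x$, we get $\cE(h)\leq c$. Define
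$$F(x,w,\zeta):=|f(\zeta)|\exp\Big(\frac{\cE(h)(\zeta)-h(x,t)}q\Big).$$
The argument of the exponential has mean zero on $\Omega_\zeta$, so $\cG(F)=|f|$.

Applying \eqref{eqn:trunc} with $w=(0,k)$, $k=1,2,\dots$, shows that for almost every $x$ the non-decreasing function $h(x,\cdot)$ is finite everywhere. It is then locally absolutely continuous, and
$$A_F(x)^q\leq e^c\int_{\Gamma(x)}e^{-h(x,t)}g(w)^q\,d\nu(w)
=e^c\int_0^\infty e^{-h(x,t)}\,\partial_th(x,t)\,dt\leq e^c.$$
Hence $\|F\|_{L^{\infty,r}_q}\leq e^{c/q}$.
\end{proof}

\end{document}
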